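# Intermittency and energy in decaying and kicked shell-model turbulence: rigorous results

Claude

*Autonomous unpublished manuscript*

## Abstract

Two numerical findings on the GOY shell model are turned into theorems. First, if an arbitrarily weak random force acts on the largest scale, forced, kicked and decaying turbulence have the same scaling exponents at every order. The noise may vanish as the Reynolds number grows, and no scaling, mixing or closure hypothesis is used. The result also holds for spectral truncations of the Navier–Stokes equations. Second, in the deterministic model kicked with strength $A$ and frequency $f$, every solution has mean energy at least $Af$ at high Reynolds number. For fast kicks an exact periodic solution attains this bound up to a constant. It has a Kolmogorov spectrum and a dissipation rate of order $(Af)^{3/2}$, uniformly in the viscosity.

## I. Introduction

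Turbulence carries energy to small scales in irregular bursts, and the resulting anomalous scaling is widely believed not to depend on how the flow is stirred. Two protocols test this belief. In *decaying* turbulence the force is switched off. In *kicked* turbulence it is replaced by short periodic pulses.

Hooghoudt, Lohse and Toschi [1] simulated both in the GOY model and reported three findings:

1. The mean energy decays like $t^{-2}$.
2. Decaying and forced turbulence have the same exponents, within numerical accuracy.
3. Under fast kicks the energy is proportional to the kick frequency.

The first and third agree with Lohse's mean-field theory [2]. L'vov et al. [3] confirmed the second numerically for the Sabra model, amplitudes included. They noted the lack of a proof and conjectured the same for Navier–Stokes turbulence. Ray, Mitra and Pandit [4] extended the numerical evidence to time-dependent structure functions. Mailybaev [5] derives universal exponents from the hypothesis of a restored hidden symmetry.

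Rigorous results on decay laws and cascades exist for simpler systems, such as the Burgers equation [6] and the positivity-preserving dyadic model [7,8]. For the GOY and Sabra models, well-posedness and a priori bounds are known [9], and inviscid blow-up was proved recently [10]. We know of no proof of findings 2 or 3 for these models.

The aim of this paper is to prove finding 2 in the presence of weak noise (Theorems 1 and 2), and finding 3 as a sharp lower bound in the deterministic model (Theorem 3). Finding 1 is not proved.

We use the model of [1] with its standard coefficients:

$$
\Big(\frac{d}{dt}+\nu k_n^2\Big)u_n=i\Big(k_nu_{n+1}u_{n+2}-\tfrac12k_{n-1}u_{n-1}u_{n+1}-\tfrac12k_{n-2}u_{n-1}u_{n-2}\Big)^*+g(t)\,\delta_{n,0}. \tag{1}
$$

Here $k_n=2^n$ and $0\le n<N$, and $u_n=0$ for all other $n$. The energy is $E=|u|^2=\sum|u_n|^2$. As in [1], intermittency is measured by the flux moments

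$$
\Sigma_{n,p}(t)=\Big\langle\big|\operatorname{Im}\big(u_nu_{n+1}u_{n+2}+\tfrac14u_{n-1}u_nu_{n+1}\big)\big|^p\Big\rangle .
$$

## II. Decaying turbulence: setting and energy bounds

We add weak noise and write the dynamics, on a finite-dimensional Euclidean space, as

$$
du=\big[B(u)-\nu\mathsf Ku+g\big]dt+\sigma\,dW . \tag{2}
$$

The map $B$ is quadratic with $u\cdot B(u)=0$, and $\mathsf K\ge1$ is symmetric. The process $W$ is a standard Brownian motion in a subspace $F$ of fixed dimension $d$, and $g$ takes values in $F$. For Eq. (1), $F$ can be the zeroth shell, or just the real line spanned by the force. We take $0<\sigma\le1$ and $0<\nu\le1/3$, and put

$$\Lambda=\log(1/\nu).$$

A *protocol* on $[0,T]$ is a force $g$ with $\int_0^T|g|^2dt\le J$ for a constant $J$. It may depend on the past of the trajectory. By Girsanov's theorem, a protocol and an initial law determine a unique law of the trajectory. The *cost* of changing $g$ into $g'$ is

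$$
I=\frac1{2\sigma^2}\,\sup\int_0^T|g-g'|^2dt ,
$$

with the supremum taken over trajectories. Switching off a steady force costs $|g|^2T/2\sigma^2$. The finite-duration pulses of [1] also have finite cost.

Two energy bounds are needed. Itô's formula for $(1+|u|^2)^{1/2}$ gives

$$
|u(t)|\le1+|u(0)|+\int_0^t|g|\,ds+\tfrac12d\sigma^2t+\mathcal M_t , \tag{3}
$$

where $\mathcal M$ is a continuous martingale with quadratic variation at most $\sigma^2t$. Hence $P(\sup_{t\le T}|\mathcal M_t|>r)\le2e^{-r^2/2\sigma^2T}$.

For a fixed steady force and $m\ge2$, the generator $\mathcal L$ satisfies

$$
\mathcal L|u|^m\le m|u|^{m-2}\big(-\nu|u|^2+|g||u|+\tfrac12(d+m-2)\sigma^2\big)\le-\tfrac12m\nu|u|^m+C_m\nu^{1-m}.
$$

So stationary states exist, and each of them obeys

$$\langle|u|^m\rangle\le C_m\nu^{-m}. \tag{4}$$

Below, the dimension, $\sigma$, $T$, the initial law and the observable may all depend on $\nu$. We assume that, for a fixed $a$, we have $T,J\le\nu^{-a}$ and $\langle|u(0)|^m\rangle\le C_m\nu^{-am}$ for all $m$. By Eq. (4), this includes every stationary state as initial law.

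An observable $X$ of the trajectory is *tame* if

$$0\le X\le\nu^{-a}\Big(1+\sup_{t\le T}|u|\Big)^a .$$

By Eq. (3), a tame observable satisfies $\langle X^2\rangle\le\nu^{-2K}$ with $K$ independent of $\nu$. After enlarging $a$, flux moments and velocity moments of any fixed positive order are tame, uniformly in the shell index.

## III. Intermittency in decaying and forced turbulence

Intermittency concerns events whose probability is a power of the Reynolds number. Equivalence of two probability laws is therefore not enough to transfer exponents. What matters is that the cost $I$ involves neither the viscosity nor the number of modes.

**Theorem 1.** *Let two protocols with cost $I$ act on the same initial law, and mark the second by primes.*

*(a) For every event $Z$,*
$$\Big|\sqrt{-\log P(Z)}-\sqrt{-\log P'(Z)}\Big|\le\sqrt I .$$

*(b) If $X\ge0$ has second moment at most $M^2$ under both protocols, then*
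$$\Big|\sqrt{\log(M/\langle X\rangle)}-\sqrt{\log(M/\langle X\rangle')}\Big|\le\sqrt{8I}.$$

*(c) For tame $X$, the exponent $z=-\Lambda^{-1}\log\langle X\rangle$ satisfies*
$$\big|\sqrt{z+K}-\sqrt{z'+K}\big|\le\sqrt{8I/\Lambda}. \tag{5}$$
*Thus, if $I=o(\Lambda)$ and one exponent has a finite or infinite limit along a sequence $\nu\to0$, the other has the same limit.*

*If a probability or mean vanishes under one protocol, it vanishes under both.*

The inequality behind the proof is the Rényi comparison bound of Atar, Chowdhary and Dupuis [11]. Mattingly and Suidan [12] used Girsanov's theorem for a different small-scale question, under rough forcing of all modes.

*Proof.* Put $h=(g'-g)/\sigma$. The two laws are equivalent, with density

$$\rho=\frac{dP'}{dP}=\exp\Big(\int h\cdot dW-\tfrac12\int|h|^2dt\Big).$$

For $r>1$, $\rho^r$ is the exponential martingale of $rh$ multiplied by $\exp\big(\frac{r(r-1)}2\int|h|^2dt\big)$. Hence $\langle\rho^r\rangle\le e^{r(r-1)I}$. Hölder's inequality gives, for $Y\ge0$ and $0<\theta<1$,

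$$
\langle Y\rangle'\le\big\langle Y^{1/(1-\theta)}\big\rangle^{1-\theta}e^{I(1-\theta)/\theta}. \tag{6}
$$

Write $L=-\log\langle Y\rangle$ and $L'=-\log\langle Y\rangle'$. We may assume $I>0$ and $L>L'$, since the two protocols play symmetric roles.

For (a), let $Y$ be the indicator of $Z$. The claim is trivial if $L\le I$. Otherwise Eq. (6) with $\theta=\sqrt{I/L}$ gives $L'\ge(\sqrt L-\sqrt I)^2$.

For (b), let $Y=X/M$, so that $\langle Y^2\rangle\le1$ and $L'\ge0$. For $\theta\le\frac12$, interpolation between the first and second moments gives

$$\langle Y^{1/(1-\theta)}\rangle^{1-\theta}\le\langle Y\rangle^{1-2\theta}.$$

So Eq. (6) implies $L-L'\le2\theta L+I/\theta$. If $L\ge2I$, the choice $\theta=\sqrt{I/2L}$ gives $L-L'\le\sqrt{8IL}$. If $L<2I$, the same bound follows from $L'\ge0$. Dividing by $\sqrt L+\sqrt{L'}$ proves (b).

Part (c) is (b) with $M=\nu^{-K}$. ∎

We now apply this to the experiment of [1].

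**Corollary.** *Start from any stationary state of the noisy GOY model with steady force $g$, and switch $g$ off at time zero. Fix $p,b>0$. For all $t\le T$ and all shells with $\Sigma_{n,p}(0)\ge\nu^b$,*

$$
\Big|\log\frac{\Sigma_{n,p}(t)}{\Sigma_{n,p}(0)}\Big|\le C\big(\sqrt{I\Lambda}+I\big),\qquad I=\frac{|g|^2T}{2\sigma^2}, \tag{7}
$$

*where $C$ is independent of $n$, $N$, $\nu$, $\sigma$ and $T$.*

*Proof.* If the force stays on, the moment stays equal to $\Sigma_{n,p}(0)$. In part (b), take $M=\nu^{-K}$, so that $L\le(b+K)\Lambda$. Then use $|L-L'|\le2\sqrt{8IL}+8I$. ∎

For $p=6$ this is the ratio plotted in [1]. Suppose a slope is measured between two such shells whose wavenumbers differ by a fixed positive power of $1/\nu$. If $I=o(\Lambda)$, the decaying and forced slopes differ by $O(\sqrt{I/\Lambda})$, which tends to zero. **The exponents therefore agree at every order.** The same argument applies when the steady force is replaced by pulses.

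The noise can vanish in the limit. For $\sigma=\Lambda^{-1/4}$ and $T=\Lambda^{1/8}$ we have $I=O(\Lambda^{5/8})$. The decay time is then unbounded, while the energy $d\sigma^2T$ supplied by the noise is $o(T^{-2})$.

Theorem 1 has several further consequences.

- **The usual order of limits.** Suppose the initial energy has moments bounded uniformly in $\nu$, and the protocols, $\sigma$ and $T$ are fixed. Then $M$ in part (b) is independent of $n$ and $\nu$. The exponents defined by letting $\nu\to0$ and then $n\to\infty$ coincide, as do their upper and lower versions.

- **Rare and typical events.** Part (a), applied to the events $\{k_n^{-h_1}\le|u_n(t)|\le k_n^{-h_2}\}$, shows that the multifractal spectrum is unchanged. For bounded $I$, any property whose probability tends to one in the forced flow also does so in the decaying flow.

- **Navier–Stokes turbulence.** A Fourier truncation to $1\le|k|\le k_{\max}$ in a $2\pi$-periodic box has the form (2). If $k_{\max}$ is at most a power of $1/\nu$, the structure functions $\int|u(x+r)-u(x)|^pdx$ are tame, because $\|u\|_\infty\le Ck_{\max}^{3/2}|u|$. Theorem 1 and Eq. (7) thus hold for such truncations, and for the Sabra model.

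- **Two stationary states.** By Eq. (5), a change of steady force cannot move a bounded exponent by a fixed amount before a time of order $\sigma^2\Lambda$. Stationary states can have different exponents only if the small scales remember the old force at least that long.

The constant in (a) is optimal. Start Eq. (1) from rest, with force and noise on shell zero, so that $u_0$ is an Ornstein–Uhlenbeck process. The event that $g\cdot u_0(T)$ exceeds its forced mean has probability $\frac12$ with the force on. With the force off it has probability $e^{-I(1+o(1))}$, as $\nu T\to0$ and $I\to\infty$.

## IV. Kicked turbulence

### Intermittency under instantaneous kicks

Instantaneous kicks have infinite cost. The locality of the shell couplings nevertheless lets us treat them, along with any other bounded impulse. Let $\Gamma(t)$ be the accumulated impulse, which is added to the time-integrated equation for $u_0$. It may be a staircase, or a fixed realization of a strong Brownian motion.

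**Theorem 2.** *In the GOY model, let the noise act on shells $0,1,2$. Fix $\sigma$, $T$ and a bounded Borel function $\Gamma$. Assume $\sup_\nu\langle e^{c|u(0)|^2}\rangle<\infty$ for some $c>0$. Let $X$ be tame and depend only on the shells $n\ge1$. Then its exponents with and without the impulse satisfy, for every $b$,*

$$\min(z^\Gamma,b)-\min(z^0,b)\to0\qquad(\nu\to0).$$

*Proof.* For $\epsilon\le1$ choose a smooth $\Gamma_\epsilon$, with $\Gamma_\epsilon(0)=0$, such that $w=\Gamma-\Gamma_\epsilon$ has $L^2$ norm at most $\epsilon$. Let $e_0$ be the unit vector of shell zero. Then $v=u-we_0$ has the same value of $X$ as $u$, and solves Eq. (2) with the force

$$h=(\dot\Gamma_\epsilon-\nu w)e_0+B(v+we_0)-B(v).$$

The difference of the nonlinear terms equals $-\frac i2(wv_2)^*$ in shell 1 and $-\frac i2(wv_1)^*$ in shell 2, and vanishes elsewhere. So $h\in F$ and

$$|h|\le|\dot\Gamma_\epsilon|+|w|(1+|v|).$$

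Equation (3) and Gronwall's lemma give $P(\sup|v|>r)\le C_\epsilon e^{-c'r^2}$, with $c'$ independent of $\epsilon$ and $\nu$. The same holds without the impulse.

Take $r^2=\beta\Lambda$, with $\beta$ large but independent of $\epsilon$. By the Cauchy–Schwarz inequality, restricting $X$ to $\{\sup|v|\le r\}$ changes each mean by $O_\epsilon(\nu^{b+1})$. It therefore changes $\min(z,b)$ by $o(1)$. The restricted observable is at most $\nu^{-a-1}$ for small $\nu$.

Switching $h$ off once $|v|$ exceeds $r$ leaves the restricted mean unchanged. The resulting protocol has cost

$$I\le C_\epsilon+\epsilon^2(1+r)^2/\sigma^2$$

relative to zero force. By Eq. (5), the two capped exponents differ asymptotically by $O(\epsilon)$. Let $\epsilon\to0$. ∎

### The energy level

We now set $\sigma=0$ and return to the deterministic Eq. (1). Let $g=e^{i\alpha}\gamma(t)$, where $\gamma\ge0$ has period $1/f$ and integral $A$ over a period. Delta kicks are allowed. Put

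$$G=Af,\qquad k_d=(G/\nu^2)^{3/8}.$$

The symbols $\lesssim$ and $\asymp$ hide absolute constants unless stated otherwise.

**Theorem 3.** *There is an absolute constant $C$ such that the following holds when $Af\ge C\nu^2$.*

*(a) Every solution satisfies $\bar E:=\liminf_{\tau\to\infty}\tau^{-1}\int_0^\tau E\,dt\ge Af$.*

*(b) If also $k_N\ge Ck_d$ and $f\ge CN\nu k_N^2$, there is a solution of period $1/f$ for which, at all times,*

$$
E\asymp Af,\qquad\nu\sum k_n^2|u_n|^2\asymp(Af)^{3/2},\qquad|u_n|\asymp(Af)^{1/2}k_n^{-1/3}\quad(k_n\le k_d/C).
$$

The conditions in (b) say that the viscous scale is resolved and that the kicks are faster than every shell. Fix $A$ and $\nu$, and take the smallest resolving $N$. Then $N\nu k_N^2=O(f^{3/4}\log f)$, so the conditions hold for all large $f$, while the Reynolds number diverges.

In this limit **the least mean energy over all solutions is of order $Af$**. No such upper bound holds for every solution, since the laminar one, with $u_n=0$ for $n\ge1$, has $\bar E\ge(Af/\nu)^2$.

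*Proof of (a).* This is a force-balance argument of Doering–Foias type [13]. Solutions are bounded, because $d|u|/dt\le-\nu|u|+|g|$. Averaging the equation for $u_0$ and using $|u_1u_2|\le E/2$ gives

$$G\le\tfrac12\bar E+\nu\bar E^{1/2}.$$

For $G\ge4\nu^2$ this excludes $\bar E<G$. ∎

For (b) we use the real form of the model [14]. Put $u_n=e^{i\phi_n}x_n$, with $\phi_{n+3}=\phi_n$, $\phi_0=\alpha$ and $\phi_0+\phi_1+\phi_2=-\pi/2$. For $x\in(0,\infty)^N$ define the transfer, dissipation and supply

$$
T_n=k_nx_nx_{n+1}x_{n+2},\qquad D_n=\nu k_n^2x_n^2,\qquad S_n=\tfrac12(T_{n-1}+T_{n-2})\quad(n\ge1),
$$

together with $S_0=Gx_0$. Note that $T_{-1}=T_{N-2}=T_{N-1}=0$. If $\gamma$ is replaced by its mean $G$, Eq. (1) becomes

$$\frac{d}{dt}\log x_n=V_n(x):=\frac{S_n-T_n-D_n}{x_n^2}.$$

For $0\le n\le N-3$, the definitions give

$$
\frac{k_{n+3}^{1/3}x_{n+3}}{k_n^{1/3}x_n}=\frac{T_{n+1}}{T_n},\qquad
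D_{n+3}=16D_n\frac{T_{n+1}^2}{T_n^2},\qquad
D_nD_{n+1}D_{n+2}=64\nu^3k_n^4T_n^2. \tag{8}
$$

Call shell $n$ *balanced* if

$$T_n+D_n=(1+\eta_n)S_n,\qquad|\eta_n|\le\frac1{20N}.$$

Static inviscid cascades contain an arbitrary factor of period three [15], and numerically the viscous range selects it [14]. The main step is to bound this factor uniformly in the Reynolds number.

**Lemma.** *There is an absolute $C_0$ with the following property. Let all shells $n\ge1$ be balanced. Put $\varepsilon=T_0$ and $k_*=(\varepsilon/\nu^3)^{1/4}$, and assume $4C_0\le k_*\le k_N/C_0$. Then*

$$x_n\asymp\varepsilon^{1/3}k_n^{-1/3}\quad(k_n\le k_*/C_0),\qquad\sum_n x_n^2\asymp\varepsilon^{2/3},\qquad\sum_{n\ge1}D_n\asymp\varepsilon,$$

*and $(S_n+T_n+D_n)/x_n^2\lesssim\nu k_N^2$ for $n\ge1$.*

*Proof.* Dividing $x$ and $\nu$ by $\varepsilon^{1/3}$, we may take $\varepsilon=1$. Then $\nu=k_*^{-4/3}$.

*Step 1: the flux.* Let $\Pi_n=T_n+T_{n-1}/2$. Then $\Pi_0=1$, $\Pi_{N-1}=0$ and $S_n\le\Pi_{n-1}$. Moreover,

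$$\Pi_n-\Pi_{n-1}=\eta_nS_n-D_n=:r_n .$$

Hence $\Pi_n\le(1+1/20N)^N\le2$ and $\sum|\eta_n|S_n\le1/10$. It follows that $|\sum_{n\ge1}D_n-1|\le1/10$, and that $S_n,T_n,D_n\le2$ for $n\ge1$.

*Step 2: the inertial range.* Let $m$ be the least index with $D_1+\dots+D_m>1/8$. Then $\sum_{1\le n<m}|r_n|\le1/4$. The recursion $T_n=\frac12(T_{n-1}+T_{n-2})+r_n$ has the solution

$$T_n=t_n+\sum_{j=1}^nt_{n-j}r_j,\qquad t_n=\tfrac23+\tfrac13(-\tfrac12)^n\in[\tfrac12,1].$$

So $T_n\ge1/4$ for $0\le n<m$, and $\sum_{n<m}|T_n-T_{n-1}|\le3$. The first identity in (8) now gives

$$k_n^{1/3}x_n\asymp x_{n\bmod3}\qquad(n\le m+1). \tag{9}$$

In this range $D_{n+3j}\asymp16^jD_n$. By the definition of $m$, some $l$ with $1\le l\le m$ therefore has $D_l\gtrsim1$.

If $m\ge2$, the third identity in (8) at $n=m-1$ gives $k_m\lesssim k_*$. This bound is trivial if $m=1$. Thus $N-m$ is as large as we wish when $C_0$ is large.

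*Step 3: dissipation cannot begin early.* Let $q_n=D_n/S_n$. Suppose $1\le n\le N-4$ and $q_n\le1/5$. Then

$$T_n\ge\tfrac34S_n\ge\tfrac38T_{n-1},\qquad T_{n+1}\le1.05\cdot\tfrac12(T_n+T_{n-1})\le\tfrac74S_n .$$

The second identity in (8), together with $S_{n+3}\ge T_{n+1}/2$, yields

$$
D_{n+2}\ge\tfrac94D_{n-1},\qquad q_{n+3}\le32\,q_n\frac{S_nT_{n+1}}{T_n^2}\le100\,q_n. \tag{10}
$$

Now suppose $D_{n-1}\ge\delta>0$, and choose $j\ge1$ with $(9/4)^j\delta>2$. If $n+3j\le N-1$, then $q_n>100^{-j}$. Otherwise Eq. (10) could be applied $j$ times and would give $D_{n-1+3j}>2$, contradicting Step 1.

We use this twice, with $C_0$ large enough to leave room. At $n=l+1$ it gives

$$D_{l+1}\gtrsim S_{l+1}\ge T_{l-1}/2\ge1/8 .$$

At $n=l+2$ it then gives $D_{l+2}\gtrsim T_l$. The third identity in (8) implies $\nu^3k_l^4T_l^2\gtrsim T_l$. Since $0<T_l\le2$, we get $k_l\gtrsim k_*$.

Thus $k_m\asymp k_*$, and $m\ge2$ for large $C_0$. Applying $D_n\le2$ and Eq. (9) at $n=m-1,m,m+1$ gives $x_0,x_1,x_2\lesssim1$. Their product is $T_0=1$, so all three are $\asymp1$. This proves the Kolmogorov scaling.

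*Step 4: energy and rates.* For $n\ge1$ we have $k_nx_n\le(2/\nu)^{1/2}$. The shells $n>m$ thus carry energy $\lesssim k_*^{-2/3}$, and $\sum x_n^2\asymp1$.

For $1\le n\le m$, the rate $(S_n+T_n+D_n)/x_n^2$ is $\lesssim k_n^{2/3}\lesssim\nu k_*^2$. For $m<n\le N-3$, the inequality $D_{n+1}\le2S_{n+1}$ gives

$$\nu k_{n+1}^2x_{n+1}\le x_n(k_nx_{n+2}+k_{n-1}x_{n-1})\lesssim\nu^{-1/2}x_n .$$

Hence $T_n/x_n^2\lesssim\nu^{-2}k_n^{-2}\lesssim\nu k_n^2$. The last two shells have $T_n=0$. Since $S_n\le2(T_n+D_n)$, the rate bound follows. ∎

*Proof of Theorem 3(b).* We compute the Brouwer degree of $V$ and transfer it to the period map, as in the topological averaging method [16]. Degrees are taken in the coordinates $\log x_n$. They are invariant under homotopies whose zeros stay in a compact subset of the domain.

*Step 1: the domain.* Let

$$U=\{x:\kappa^{-1}<T_0/G^{3/2}<\kappa\}.$$

Whenever the Lemma applies,

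$$(T_0+D_0)/x_0=x_1x_2+\nu x_0\asymp T_0^{2/3}.$$

We can therefore fix an absolute $\kappa>2$ such that this quantity is below $G/2$ when $T_0/G^{3/2}\le2/\kappa$, and above $2G$ when $T_0/G^{3/2}\ge\kappa/2$. For large $C$, the conditions of the Lemma on $k_*$ hold throughout $U$.

*Step 2: compactness.* For $0\le\theta\le1$ put

$$T_n^\theta=\theta T_n+(1-\theta)D_n\qquad(1\le n\le N-3),$$

and leave the other $T_n$ unchanged. Define $S_n^\theta$ from these. We claim that the points of $U$ balanced in this modified sense for all $n\ge1$ lie in a compact subset of $(0,\infty)^N$, uniformly in $\theta$. In this step constants may depend on $N$, $\nu$ and $G$.

Step 1 of the Lemma applies unchanged and bounds $x_n$ above for $n\ge1$. Hence

$$S_n^\theta\lesssim x_n(x_n+x_{n+1}).$$

Since $S_1^\theta,S_2^\theta\ge T_0/2$, we obtain $x_1,x_2\gtrsim1$ and then $x_0\asymp1$.

Let $n\ge3$, assume the earlier shells are bounded below, and put $s=x_n+1-\theta$. Then

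$$S_n^\theta\ge T_{n-2}^\theta/2\gtrsim s,\qquad x_{n+1}^2\lesssim T_n^\theta+T_{n-1}^\theta\lesssim s .$$

Thus $s\lesssim x_n\sqrt s$. This gives $x_n\gtrsim\sqrt s\ge\sqrt{x_n}$, so $x_n\gtrsim1$ and the claim follows.

*Step 3: the degree.* Deform $V_0$ linearly into $G^{3/2}-T_0$. By Step 1, the two have the same sign near both ends of the range of $T_0$, wherever the other components of $V$ vanish. Next lower $\theta$ from $1$ to $0$ in the components $n\ge1$. By Step 2, both homotopies are admissible.

At $\theta=0$ the equations read $T_0=G^{3/2}$ and

$$2D_n=S_n^0\quad(1\le n\le N-3),\qquad D_n=S_n^0\quad(n=N-2,\ N-1).$$

Here $S_n^0>0$ depends only on $T_0,x_1,\dots,x_{n-1}$. The system is triangular in the coordinates $(T_0,x_1,\dots,x_{N-1})$ and has exactly one zero, which is nondegenerate. So $\deg(V,U)=\pm1$.

Let $R(x)=\max_{n\ge0}(S_n+T_n+D_n)/x_n^2$. At a point of $U$ with all shells balanced, including shell zero, the Lemma gives $R\le\mathcal R/2$, where $\mathcal R=C_1\nu k_N^2$ and $C_1$ is absolute. (The term $n=0$ is $\lesssim T_0^{1/3}\le\nu k_N^2$.) By Steps 1 and 2, these points lie in a compact subset of

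$$\Omega=\{x\in U:R(x)<\mathcal R\}.$$

They include all zeros of $V$ in $U$, so $\deg(V,\Omega)=\pm1$.

*Step 4: the kicks.* The function $b(t)=\int_0^t\gamma\,ds-Gt$ is periodic, with $|b|\le A$. The variable $y=x-be_0$ is continuous and satisfies

$$\dot y_n=x_nV_n(x),\qquad x=y+be_0 .$$

Start from $y(0)=\xi\in\Omega$ and put $\epsilon=\mathcal R/f\le C_1/(CN)$. Since $G/\xi_0<\mathcal R$, we have $|b|\le\epsilon\xi_0$.

As long as $|\log(y_n/\xi_n)|\le2\epsilon$ for all $n$, each of the at most four terms of $\dot y_n/y_n$ equals the corresponding term of $V_n(\xi)$ times $1+O(\epsilon)$. Hence $|\dot y_n/y_n|<2\mathcal R$, and the bound persists up to time $1/f$. The map

$$
\Psi_n(\xi):=f\log\frac{y_n(1/f)}{\xi_n}=\frac{(1+O(\epsilon))S_n-(1+O(\epsilon))(T_n+D_n)}{\xi_n^2}
$$

is therefore defined and continuous on $\Omega$, with $S_n,T_n,D_n$ evaluated at $\xi$.

For large $C$, every zero of a convex combination of $V$ and $\Psi$ has all shells balanced. Thus $\deg(\Psi,\Omega)=\pm1$, and $\Psi$ has a zero $\xi$. It generates a periodic solution with $x_n(t)=(1+O(\epsilon))\xi_n$. The Lemma, with $\varepsilon\asymp G^{3/2}$, gives all the stated estimates. ∎

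For delta kicks, the energies just after and just before a kick satisfy $E_u-E_l=2A|u_0|+A^2$, with $u_0$ taken before the kick. On this solution

$$E_u\asymp E_l\asymp Af,\qquad E_u/E_l-1\asymp\sqrt{A/f}.$$

So the two levels merge at high frequency, as observed in [1].

## V. Conclusions

With any fixed level of large-scale noise, switching the force off or replacing it by kicks changes no scaling exponent in finite time. For forces of finite cost this holds in the GOY, Sabra and truncated Navier–Stokes equations, and it survives a slow removal of the noise. In the deterministic GOY model, the mean-field law $E\sim Af$ is a lower bound for every solution and is attained, up to a constant, by a periodic cascade.

The results have clear limits.

- Theorems 1 and 2 require the same residual noise under both protocols. They work because that noise can imitate the force at a cost negligible compared with $\log(1/\nu)$. They are asymptotic, and do not cover exactly noise-free decay.
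- They do not determine the exponents, show that amplitudes agree, or compare two stationary states without information on relaxation times.
- The periodic solution of Theorem 3 is not claimed to be stable. Static cascades are numerically unstable well before the standard coupling is reached [14,15]. An upper bound $E\lesssim Af$ on the chaotic attractor remains open, as does the ensemble law $\langle E\rangle\sim t^{-2}$.
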